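\documentclass[aps,prl,amsmath,amssymb,onecolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A sharp criterion for the Tonks-Girardeau regime\\
of ultracold atoms in one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons in a deep one-dimensional optical lattice are often modeled as a
Tonks-Girardeau gas of hard-core particles. Simulations of small clouds show
that this requires very strong repulsion and that a Mott core does not help.
We prove a criterion that is independent of the number of atoms. For the
Bose-Hubbard chain with hopping $J$, repulsion $U$ and temperature $T\le J$ in
a slowly varying trap, the momentum distribution of the cloud, and of every
segment of it, has a relative error of at most $C\delta\sqrt{\ln(1/\delta)}$ in
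the hard-core approximation, where $\delta=J^2/(UT)$. The criterion
$UT\gg J^2$ is sharp. If $\delta$ stays away from zero, a large cloud with a
Mott core contains a segment where the error stays away from zero, however
large $U/J$ is and however the chemical potential is adjusted. We also give
bounds for arbitrary potentials and for finite traps down to zero temperature.
\end{abstract}
\maketitle

{\it Introduction.} --- Impenetrable bosons on a line, the Tonks-Girardeau (TG)
gas, can be mapped onto free fermions~\cite{Girardeau}. The experiment of
Paredes {\it et al.}~\cite{Paredes} approached this limit with an optical
lattice and was analyzed by treating the atoms as hard-core particles. Real
atoms in the lattice follow the Bose-Hubbard model~\cite{Jaksch}, in which the
repulsion is finite, so one needs to know when the hard-core description is
accurate. Pollet, Rombouts and Denteneer~\cite{Pollet} compared the two models
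by quantum Monte Carlo simulation for about $15$ atoms at $T=J$. The profiles
coincided only in the deepest lattice, $U/J\approx259$, and a Mott-like core
did not improve the agreement. Wessel {\it et al.}~\cite{Wessel} found a smooth
crossover in ground-state simulations, with larger differences at higher
density. Cazalilla~\cite{Cazalilla} derived the effective fermion Hamiltonian
to first order in $J/U$, for $T\ll U$. Large thermal hard-core clouds have been
computed exactly~\cite{Rigol}, and tensor-network results for soft-core clouds
have been compared with measured momentum distributions~\cite{Vatre}. These
works do not bound the error of the hard-core approximation. Rigorous results
on Gibbs states near free fermions~\cite{Tong} concern weak bounded
interactions at a fixed temperature. Here the repulsion is large, the operators
are unbounded, and the observable contains a Jordan-Wigner string that grows as
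the temperature falls.

Our aim is to replace the numerical comparison by a theorem valid for clouds of
any size. We find that the usual conditions $U\gg J,T$ are not enough. For a
large cloud with a Mott core, every segment has the TG momentum distribution if
and only if $UT\gg J^2$. The obstruction is the edge of the Mott plateau, which
finite repulsion displaces by $4J^2/U$. This displacement is known from
perturbation theory~\cite{Monien}. The main work is to show that it sets the
worst case, even though the coherence length diverges at low temperature.

{\it One-dimensional optical lattice.} --- On an open chain of $L$ sites, let
\begin{equation}
H=D-K,\qquad D=\sum_x\Big[v_xn_x+\frac U2n_x(n_x-1)\Big],\qquad
K=J\sum_{\av{xy}}k_{xy},\qquad k_{xy}=b_x^\dagger b_y+b_y^\dagger b_x .
\end{equation}
The potential $v_x$ is the trap minus the chemical potential. We work in the
grand-canonical state $\rho\propto e^{-\beta H}$, $\beta=1/T$, and assume
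\begin{equation}
0<T\le J,\qquad v_x\ge-U/4,\qquad |v_{x+1}-v_x|\le U/2 .\label{ass}
\end{equation}
The last two conditions exclude a second Mott shell and resonant tunneling. A
superscript $\infty$ denotes hard-core bosons, with the same $J,T,v$ unless
stated otherwise. They are equivalent to free fermions with the one-body
Hamiltonian $(hu)_x=v_xu_x-J(u_{x-1}+u_{x+1})$.

For a set $W$ of sites put $b_W(p)=\sum_{x\in W}e^{-ipx}b_x$. Omitting the
common Wannier envelope, the momentum distribution per site is
$n(p;W)=\av{b_W(p)^\dagger b_W(p)}/|W|$. We measure the distance from the TG
gas by
\begin{equation}
\Delta=\max_{W,\,p}\frac{|n(p;W)-n^\infty(p;W)|}{1+n^\infty(0;W)},
\end{equation}
where $W$ runs over all intervals. The whole chain gives the time-of-flight
profile and single sites give the density profile. Put $\ve=J/U$ and
$\delta=J^2/(UT)$.

\begin{theorem}
There are universal constants $C,r_0>0$ such that, under (\ref{ass}),
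$\Delta\le Cr\sqrt{\ln(1/r)}$ whenever $r\le r_0$, with

(a) $r=\delta$, if $|v_{x+1}-v_x|\le T^2/J$ for all $x$ and $L\ge J/T$;

(b) $r=\delta\sqrt{J/T}$, with no further condition on the potential;

(c) $r=\ve\sqrt L+J^2/(U\omega)$, if the eigenvalues of $h$, ordered by
modulus, satisfy $|e_j|\ge j\omega$ for some $\omega>0$.
\end{theorem}

\begin{theorem}
For every $\delta_0>0$ there are $c_0,u_0>0$ with the following property. Let
the hard-core potential be $V(x/L)$, where $V$ is continuous and its range
contains $[-2J,2J]$. Let the soft-core potential be $V(x/L)-\nu$, with any shift
$\nu$ allowed by (\ref{ass}). If $U/J\ge u_0$ and $\delta\ge\delta_0$, then
$\liminf_{L\to\infty}\inf_\nu\Delta\ge c_0$. Also
$\liminf_{L\to\infty}\Delta\ge c_0$ for the homogeneous chain with chemical
potential $2J-2J^2/U$ in both models.
\end{theorem}

The condition on $V$ says that the cloud extends from the vacuum to a Mott
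core. For such a trap with $V$ Lipschitz, for instance a harmonic one, the two
theorems give the criterion: as $U/J\to\infty$, the best achievable $\Delta$ of
a large cloud tends to zero if and only if $UT/J^2\to\infty$.

From now on $J=1$, $\ve$ is small, and $C,c$ are positive constants that may
change from line to line. Some steps need bond-dependent hoppings $J_{xy}$ in
$K$, but $h$ always has unit hopping. We first bound multiple occupancy. Let
$Q_x$ project on $n_x\ge2$, and put $P_{xy}=(1-Q_x)(1-Q_y)$ and
$Q_{xy}=1-P_{xy}$.

\begin{lemma}\label{l1}
If $T\le1$, $v_x\ge-U/3$ and $0\le J_{xy}\le2$, then $\av{n_x^2Q_x}\le C\ve^2$.
\end{lemma}

{\it Proof.} Jensen's inequality in the eigenbasis of $H$ gives the
energy-entropy inequality~\cite{Sewell},
$\beta\av{O^\dagger[H,O]}\ge\av{O^\dagger O}\ln(\av{O^\dagger O}/\av{OO^\dagger})$.
Take $O=|m-1\rangle\langle m|$ at site $x$, with $m\ge2$. Let $p_m$ be the
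probability that $n_x=m$, and $K_x$ the hopping on the two bonds at $x$. Then
\[
[U(m-1)+v_x]\,p_m\le\av{1_{n_x=m}K_x}+Tp_m\ln(p_{m-1}/p_m).
\]
Since $\ln t\le s+te^{-s}$, the last term is at most
$Up_m/4+Te^{-\beta U/4}p_{m-1}$. Multiply by $m$ and sum, and put
$z=\max_x\av{n_x^2Q_x}<\infty$. Using $k_{xy}^2\le(n_x+n_y)^2$ and
$Te^{-\beta U/4}\le C\ve$, we get $Uz/5\le C\sqrt{z(1+z)}+C\ve(1+z)$. Hence
$z\le C\ve^2$. $\square$

Next we construct exact fermions for the soft-core gas. Let
$\sigma_x=|0\rangle\langle1|_x$ and $\mathcal J_x=\prod_{y<x}(-1)^{n_y}$. Add
decoupled auxiliary fermions $f_x$, placed after all physical sites in the
Jordan-Wigner order, and include $\sum_xv_xf_x^\dagger f_x$ in $D$. This
changes no physical expectation. The operators
\begin{equation}
c_x=\mathcal J_x\sigma_x+Q_xf_x
\end{equation}
obey the canonical anticommutation relations (CAR), commute with every $Q_y$,
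and satisfy $[c_x,D]=v_xc_x$. We say that an operator is supported on a set of
sites if it is built from $\mathcal J_xb_x$, $f_x$, their adjoints and
functions of $n_x$ on those sites. Operators with disjoint supports anticommute
if both are odd under the total parity $\Pi$, and commute if one is even. For a
real vector $u$ write $c(u)=\sum_xu_xc_x$.

We regard $\Psi=\rho^{1/2}$ as a unit vector in the space of Hilbert-Schmidt
operators $Z$. The maps $c^L(u)Z=c(u)Z$ and $c^R(u)Z=\Pi Z\Pi\,c(u)$ define
$2L$ modes obeying the CAR. Put $A=(1+e^{-\beta h})^{-1/2}$ and
$B=Ae^{-\beta h/2}$, so that $A^2+B^2=1$. The thermal
quasiparticles~\cite{Araki} are
\begin{equation}
d(u)=c^L(Au)-c^R(Bu),\qquad \tilde d(u)^\dagger=c^L(Bu)+c^R(Au),\qquad
c^L(u)=d(Au)+\tilde d(Bu)^\dagger .\label{qp}
\end{equation}
They also obey the CAR. In their vacuum the $c^L$ have covariance $B^2$, which
is that of the hard-core Gibbs state. The next lemma shows that $\Psi$ contains
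few of them.

\begin{lemma}\label{l2}
Assume (\ref{ass}) and $1\le J_{xy}\le2$, and put $\eta=\ve+\max(J_{xy}-1)$.
Then
\[
\|d(u)\Psi\|=\|\tilde d(u)\Psi\|\le C\ve\|u\|+C\eta\int_0^\beta\|e^{-s|h|}u\|\,ds .
\]
\end{lemma}

{\it Proof.} The operator $d(u)\Psi=c(Au)\Psi-\Psi c(Bu)$ is minus the adjoint
of $\tilde d(u)\Psi$, which gives the equality. Let
$K'=\sum J_{xy}(Q_{xy}k_{xy}P_{xy}+{\rm h.c.})$, and take the Schrieffer-Wolff
generator~\cite{SW}
\begin{equation}
S=\sum_{\av{xy}}\sqrt2J_{xy}\Big(\frac{|20\rangle\langle11|}{U+v_x-v_y}
+\frac{|02\rangle\langle11|}{U+v_y-v_x}-{\rm h.c.}\Big),\qquad [D,S]=K'.\label{S}
\end{equation}
Put $Y_x=[S,c_x]$, so that $\|Y_x\|\le C\ve$, and $\hat c_x=c_x+Y_x$. The Jacobi
identity gives $[Y_x,D]=v_xY_x+[c_x,K']$. Also
$[c_x,P_{xy}k_{xy}P_{xy}]=P_{xy}c_y$. Therefore
$[\hat c(u),H]=\hat c(hu)+E(u)$, with $E(u)=\sum_xu_xE_x$ and
\[
E_x=\sum_{y=x\pm1}\big\{J_{xy}Q_{xy}(c_y-[c_x,k_{xy}])Q_{xy}+(1-J_{xy})c_y+Y_y\big\}-[Y_x,K].
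\]
This operator is odd and supported on five sites. Use
$k_{xy}^2\le(n_x+n_y)^2$, and note that $c_x$ and $Y_x$ change the particle
number on these sites by at most one. Lemma~\ref{l1} then gives
$\av{\{E_x,E_x^\dagger\}}\le C\eta^2$. Distant $E_x$ anticommute, so
\[
\av{\{E(u),E(u)^\dagger\}}\le C\eta^2\|u\|^2,\qquad\text{and likewise}\qquad
\av{\{Y(u),Y(u)^\dagger\}}\le C\ve^2\|u\|^2 .
\]
For $0\le s\le\beta/2$ put $u_s=e^{-sh}Au$ and
$F(s)=\rho^{s/\beta}\hat c(u_s)\rho^{1/2-s/\beta}$. Then
$F'(s)=\rho^{s/\beta}E(u_s)\rho^{1/2-s/\beta}$. In the eigenbasis of $\rho$,
the inequality $p^\theta q^{1-\theta}\le p+q$ gives
$\|F'(s)\|\le C\eta\|u_s\|$. The spectral theorem gives
$\|u_s\|\le\|e^{-\min(s,\beta/2-s)|h|}u\|$. Finally, $d(u)\Psi$ differs from
$F(0)-F(\beta/2)$ by at most $C\ve\|u\|$. $\square$

To compare reduced states we use the Bures distance $d_B$, the least norm
distance between purifications~\cite{Uhlmann}. It is a metric. Writing
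$\av{O}_\psi-\av{O}_\phi=\av{\psi-\phi,O\psi}+\av{O\phi,\psi-\phi}$ shows that,
for Hermitian $O$ on an interval $I$,
\begin{equation}
|\av{O}-\av{O}^\infty|\le d_B(\rho_I,\rho_I^\infty)
\Big(\sqrt{\av{O^2}}+\sqrt{\av{O^2}^\infty}\Big).\label{bures}
\end{equation}
Let $|x\rangle$ be the site vectors and $d_x=d(|x\rangle)$.

\begin{lemma}\label{l3}
For intervals $I\subset I^+$, with $1_{\rm out}$ the projector on the
complement of $I^+$ and $\|\cdot\|_1$ the trace norm,
\[
d_B(\rho_I,\rho_I^\infty)\le C\Big[\sum_{x\in I^+}(\ve^2+\|d_x\Psi\|^2)\Big]^{1/2}
+C\|1_{\rm out}A1_I\|_1+C\|1_{\rm out}B1_I\|_1 .
\]
\end{lemma}

{\it Proof.} Let $\omega_I$ be the state of the modes $c_x$, $x\in I$, read as a
hard-core state through the Jordan-Wigner map. Let $P_I=\prod_{x\in I}(1-Q_x)$.
Both $\omega_I$ and $\rho_I$ are even, and $c_x=\mathcal J_x\sigma_x$ on the
range of $P_I$. Hence $\omega_I-P_I\rho_IP_I$ is positive, with trace
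$q=\av{1-P_I}\le C\ve^2|I|$. Both states therefore have purifications within
$\sqrt q$ of a purification of $P_I\rho_IP_I$, and
$d_B(\rho_I,\omega_I)\le2\sqrt q$.

Write $g(u\oplus u')=d(u)+\tilde d(u')^\dagger$, so that
$c^L(u)=g(Au\oplus Bu)$. By the singular value decomposition there is an
orthonormal basis $u_k$ of $\mathbb R^I$ with
$Au_k\oplus Bu_k=\cos\phi_k\,\alpha_k+\sin\phi_k\,\alpha_k'$. The $\alpha_k$ are
orthonormal and supported in $I^+$, the $\alpha'_k$ are orthonormal and
supported outside it, and $\sum_k\sin\phi_k$ is at most the sum of the two
trace norms. (If some $\cos\phi_k=0$, the lemma is trivial.) A product of
two-mode rotations maps each $c^L(u_k)$ to $g(\alpha_k)$, and it differs from
the identity by at most $\sum_k\phi_k$ in norm. So, at a cost $\sum_k\phi_k$
each, we may replace the $c^L(u_k)$ by the $g(\alpha_k)$ both in $\Psi$ and in
the quasiparticle vacuum.

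Now project $\Psi$ on the vacuum of the modes $d_x,\tilde d_x$ with $x\in I^+$,
and normalize. The result agrees with the full vacuum on the $g(\alpha_k)$. Its
squared distance from $\Psi$ is at most twice the mean number of these
quasiparticles, which gives $4\sum_{x\in I^+}\|d_x\Psi\|^2$. $\square$

To turn (\ref{bures}) into a relative error we need a fourth-moment bound. Put
$b_I=b_I(0)$ and $G_I=\av{b_I^\dagger b_I}$. Following Newman~\cite{Newman}, we
derive it from a Lee-Yang property.

\begin{lemma}\label{l4}
For any set $I$ of sites, $\av{b_I^{\dagger2}b_I^2}\le2G_I^2$.
\end{lemma}

{\it Proof.} Call a polynomial stable if it has no zero when all variables have
positive real part. We use two classical results. If $p$ and $q$ are stable,
then $p(\partial)q$ is stable or zero~\cite{LiebSokal}. If $0<\kappa\le1$, then
$\sum_k\binom nk\kappa^{k(k-1)/2}(z/n)^k$ has only negative
zeros~\cite{Polya}.

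Represent an operator $O$ by its kernel
$\langle0|e^{z\cdot b}Oe^{w\cdot b^\dagger}|0\rangle$. Products and traces are
formed by applying operators $e^{\partial_z\partial_w}$ and setting the
contracted variables to zero. By the first result, applied to
$(1+\partial_z\partial_w/n)^n$, and by Hurwitz's theorem, these operations
send a stable polynomial to a stable polynomial or to zero.

Consider $\Tr[(e^{\tau K}e^{-\tau D})^{\beta/\tau}e^{tb_I^\dagger}e^{tb_I}]$.
The kernels of its factors are products of functions of three kinds:
$e^{az_xw_y}$ with $a\ge0$; $e^{tz_x}$ and $e^{tw_x}$; and
$\sum_k\kappa^{k(k-1)/2}(e^{-\tau v_x}z_xw_x)^k/k!$ with $\kappa=e^{-\tau U}$.
In each series replace $1/k!$ by $\binom nkn^{-k}$. A product of two numbers in
the right half-plane is never negative, so the second result makes every factor
stable, with $t$ counted as a variable. The trace becomes a stable polynomial
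in $t$ with positive constant term, and it is even by number conservation. It
therefore equals $a_0\prod_j(1+\alpha_jt^2)=a_0+a_1t^2+a_2t^4+\cdots$ with
$\alpha_j\ge0$, and so $2a_0a_2\le a_1^2$.

As $n\to\infty$ the coefficients converge monotonically. As $\tau\to0$ they
converge by the Trotter formula in each $N$-particle sector, and the sum over
sectors is dominated by $\sum_Ne^{O(N)-\beta UN^2/2L}$. In the limit
$a_k/a_0=\av{b_I^{\dagger k}b_I^k}/k!^2$. $\square$

All matrix elements of $\rho$ in the occupation basis are nonnegative, and
hence so are all normal-ordered correlations. With
$[b_I,b_I^\dagger]=|I|$ and $G_{I\cup I'}\le2G_I+2G_{I'}$, Lemma~\ref{l4} gives,
for disjoint $I,I'$,
\begin{equation}
\|b_I(p)^\dagger b_I(p)\Psi\|\le C(G_I+|I|),\qquad
\|b_I^\dagger b_{I'}\Psi\|\le C(G_I+G_{I'}+|I|+|I'|).\label{mom}
\end{equation}
Letting $U\to\infty$ at fixed $L$ extends these bounds to hard-core bosons.

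{\it Homogeneous system.} --- We need two facts about the uniform chain. The
first concerns its one-body spectrum. Let $h^0$ have constant potential $v$, let
$L\ge\beta$, and put $\kappa=(2-|v|)_+$ and $w=\sqrt{T+\kappa}$. The eigenvalues
are $v-2\cos k$ with $k=\pi j/(L+1)$, and each has weight at most $2/(L+1)$ on
any site. The set where $|v-2\cos k|\le E$ has measure at most
$CE/\sqrt{E+\kappa}$. So for $E\ge T$ the spectral weight of $[-E,E]$ on a site
is at most $CE/w$. It follows that
\begin{equation}
\|(h^0-z)^{-1}|x\rangle\|^2\le\frac C{yw}\qquad
\text{for } y=|{\rm Im}\,z|\ge T,\quad|{\rm Re}\,z|\le y.\label{res0}
\end{equation}
If $v\le0$, positive energies have weight at most $C(\sqrt\kappa+1/L)\le Cw$,
and the thermal tail at negative energies contributes at most $CT/w\le Cw$. The
case $v\ge0$ is symmetric. Thus
\begin{equation}
\|A(h^0)|x\rangle\|^2\le Cw\quad(v\le0),\qquad
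\|B(h^0)|x\rangle\|^2\le Cw\quad(v\ge0).\label{dens0}
\end{equation}

The second fact concerns the two band edges, where the gas is a dilute Fermi
gas of carriers~\cite{Sachdev}. Take $\ell\ge\ve^{-2}$ sites with $v=-\mu$, and
$T=t\ve$ with $t\le1/\delta_0$. We parametrize the edges as follows.
\begin{itemize}
\item At the Mott edge, $\mu=2-4\ve+a\ve$ for soft-core bosons and $\mu=2+a\ve$
for hard-core bosons. The carriers are holes, with number $M=\ell-N$.
\item At the vacuum edge, $\mu=-2-a\ve$ in both models. The carriers are
particles, with number $M=N$.
\end{itemize}
Let $\Xi(a)=(T/\ell)\ln\Tr e^{-\beta H}$, with $\mu$ subtracted at the Mott
edge. This function is convex, and $\Xi'(a)=-\ve\av{M}/\ell$.

\begin{lemma}\label{l5}
In all four cases, as $\ve\to0$, uniformly in $|a|\le3$, $t$ and $\ell$,
\[
\Xi(a)=\Xi_0+\ve^{3/2}[\Phi_t(a)+o(1)],\qquad
\Phi_t(a)=t\int_{\mathbb R}\frac{dk}{2\pi}\ln\big(1+e^{-(k^2+a)/t}\big),
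\]
where $\Xi_0$ does not depend on $a$.
\end{lemma}

{\it Proof.} With $S$ from (\ref{S}), Taylor's formula gives
\[
e^{-S}He^S=D-(K-K')+[S,K-K'/2]+R .
\]
The remainder $R$ is an integral of unitary conjugates of $[[K,S],S]$ and
$[[K',S],S]$. As $S$ conserves $N$, we have $\pm R\le C\ve^2(\ell+N)$. The
commutator $[S,K-K'/2]$ is a sum of three-site terms. Each conserves the number
$N_3$ of particles on its sites and has norm at most $C\ve N_3$ in each sector
of $N_3$.

Form $H_1$ from $e^{-S}He^S-R$ by keeping $D$ and projecting each other local
term, on both sides, onto states without multiple occupancy on its support. By
the Cauchy-Schwarz inequality and $N\le\ell+\sum_xn_x^2Q_x$,
\[
\pm(e^{-S}He^S-H_1)\le C\ve^2\ell+C\sum_xn_x^2Q_x .
\]
In $H_1$ multiply occupied sites are frozen. Each costs at least $cUn_x^2$,
even after subtracting $Cn_x^2$, and removes terms of norm at most $C$ from the
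rest. Summing over such sites changes the partition function by a factor
between $1$ and $(1+e^{-c\beta U})^\ell$. Up to $O(\ve^2)$ in $\Xi$, we may
therefore use the hard-core block of $H_1$. Let $K^+$ be the part of $K'$ that
creates doubly occupied sites. Then $S=\ve(K^+-K^{+\dagger})$, and on hard-core
states $K^+=\sqrt2\sum_x|2\rangle\langle1|_x(\sigma_{x-1}+\sigma_{x+1})$. The
block is thus the Hamiltonian of Ref.~\cite{Cazalilla},
\[
H^\infty-\ve K^{+\dagger}K^+=H^\infty-2\ve\sum_xO_x,\qquad
O_x=n_x(\sigma_{x-1}+\sigma_{x+1})^\dagger(\sigma_{x-1}+\sigma_{x+1}).
\]

Let $a_x$ annihilate a carrier, so that $a_x=\sigma_x^\dagger$ at the Mott edge
and $a_x=\sigma_x$ at the vacuum edge. Put
$\mathcal T=\sum_{\av{xy}}(a_x-a_y)^\dagger(a_x-a_y)$. Let $M_3$ and
$\mathcal T_3$ be the restrictions of $M$ and $\mathcal T$ to the sites
$x-1,x,x+1$. The kernel of $\mathcal T_3$ is spanned by the state without
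carriers and the symmetric one-carrier state. At the Mott edge $O_x$ has
expectations $2$ and $4/3$ in these states, and we put $X_x=O_x-2+2M_3/3$. At
the vacuum edge we put $X_x=O_x$. In both cases $X_x$ conserves $M_3$ and has
zero expectation in the two states. Hence
$\pm X_x\le\ve^{1/2}M_3+C\ve^{-1/2}\mathcal T_3$.

Up to boundary terms of norm $O(1)$, $H^\infty$ equals
$-\mu\ell+(\mu-2)M+\mathcal T$ at the Mott edge and $(-\mu-2)M+\mathcal T$ at
the vacuum edge. At the Mott edge the correction adds
$-4\ve\ell+4\ve M-2\ve\sum_xX_x$. So in all four cases, apart from the constant
and the boundary terms, the Hamiltonian lies between the two operators
$(1\pm C\sqrt\ve)\mathcal T+(a\pm C\sqrt\ve)\ve M$. These describe free fermions,
with $\mathcal T$ having dispersion $2-2\cos k$. Rescaling $k$ by $\sqrt\ve$
gives the result. $\square$

{\it Inhomogeneous system.} --- In a trap the coherence length varies along the
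cloud, and we measure distances in its local units. Put
$w_x=\sqrt{T+(2-|v_x|)_+}$ in case (a) of Theorem 1 and $w_x=1$ in case (b).
Define
\[
\xi_x=\beta w_x,\qquad \zeta(x)=\sum_{y\le x}1/\xi_y .
\]
Then $\sqrt\beta\le\xi_x\le\sqrt3\beta$. In case (a), $v$ changes by $O(T)$
over $O(\xi_x)$ sites, so $w$ changes there by at most a bounded factor. Below,
$m$ exceeds a large universal constant.

\begin{lemma}\label{l6}
In cases (a) and (b):

(i) $\ve\int_0^\beta\|e^{-s|h|}|x\rangle\|\,ds\le Cr/\sqrt{\xi_x}$;

(ii) $\|A|x\rangle\|^2\le Cw_x$ if $v_x\le0$, and $\|B|x\rangle\|^2\le Cw_x$ if
$v_x\ge0$;

(iii) if $I^+$ consists of the sites within $\zeta$-distance $m$ of the interval
$I$, both trace norms in Lemma~\ref{l3} are at most $Ce^{-cm}$.
\end{lemma}

{\it Proof.} The functions $A(z)$ and $B(z)$ are analytic and bounded by $C$ in
the region $|{\rm Im}\,z|\le T+|{\rm Re}\,z|$. We apply Cauchy's formula on its
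boundary $\Gamma$, and write $y=|{\rm Im}\,z|$. The resolvent differences and
off-diagonal blocks used below are $O(|z|^{-2})$, so there is no contribution
from infinity.

Claims (i) and (ii) are trivial in case (b). In case (a), let $h^0$ have the
constant potential $v_x$, and put $R=(h-z)^{-1}$ and $R^0=(h^0-z)^{-1}$. The
position operator $\hat x$ satisfies $\|[\hat x,h^0]\|\le2$, so
$\|(\hat x-x)R^0|x\rangle\|\le(2/y)\|R^0|x\rangle\|$. The resolvent identity and
the slope condition give
\[
\|(R-R^0)|x\rangle\|\le2T^2y^{-2}\|R^0|x\rangle\| .
\]
Thus (\ref{res0}) also holds for $h$. For $s\le\beta$ we obtain
$\|e^{-s|h|}|x\rangle\|\le Cs^{-1}\|(h-i/s)^{-1}|x\rangle\|\le C(sw_x)^{-1/2}$,
which proves (i). Integration along $\Gamma$ shows that $A|x\rangle$ and
$B|x\rangle$ differ from their values for $h^0$ by at most
$C\sqrt{T/w_x}\le C\sqrt{w_x}$. With (\ref{dens0}) this proves (ii).

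For (iii) it suffices to treat the sites to the right of $I$. Let $\psi=Ru$,
with $u$ a unit vector supported in $I$. To the right of $I$, $\psi$ solves
$h\psi=z\psi$ and is fixed up to a factor, so this block of $R$ has rank at
most one. Put $\Theta(x)=\sum_{x'>x}|\psi_{x'}|^2\le y^{-2}$. Multiplying the
equation by $\bar\psi$ and summing gives
$y\Theta(x)=|{\rm Im}\,\bar\psi_x\psi_{x+1}|$.

Consider a stretch $x_0<x\le x_1=x_0+3n+1$, with $n=\lceil\xi_{x_0}\rceil$ and
$w=w_{x_0}$. We claim that
\begin{equation}
ny\,\Theta(x_1)\le C\sqrt{w^2+y}\,[\Theta(x_0)-\Theta(x_1)].\label{step}
\end{equation}
In case (b) this follows by summing $y\Theta(x)\le|\psi_x||\psi_{x+1}|$. In case
(a), reverse the sign of $\psi$ on odd sites if $v_{x_0}<0$. The equation then
reads $-\nabla^2\psi=(2\mp v\pm z)\psi$, and the coefficient has real part at
most $C(w^2+y)$ on the stretch. Take a cutoff $\chi$ with slope at most $1/n$
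that equals one on the middle $n+1$ sites and vanishes at the ends of the
stretch and outside it. Multiplying by $\chi^2\bar\psi$ and summing by parts
gives
\[
\sum_x|\nabla(\chi\psi)|^2\le C(w^2+y+n^{-2})[\Theta(x_0)-\Theta(x_1)] .
\]
Here $n^{-2}\le y$. Summing $y\Theta(x)\le|\psi_x||\psi_{x+1}-\psi_x|$ over the
$n$ middle bonds now proves (\ref{step}).

Since $n\ge\beta w$ and $w^2+y\le2\beta yw^2$, we get
$\Theta(x_1)\le\Theta(x_0)/(1+c\sqrt{\beta y})$. At least $cm$ disjoint
stretches separate $I$ from any site outside $I^+$. The trace norms are
therefore at most $C\int_T^\infty y^{-1}(1+c\sqrt{\beta y})^{-cm}dy\le Ce^{-cm}$.
$\square$

Lemmas~\ref{l2} and \ref{l6} give $\ve^2+\|d_x\Psi\|^2\le Cr^2/\xi_x$. By
Lemma~\ref{l3}, every interval $I$ of $\zeta$-length at most $4m$ satisfies
\begin{equation}
d_B(\rho_I,\rho_I^\infty)\le C(r\sqrt m+e^{-cm}).\label{local}
\end{equation}
It remains to control longer distances. We use a complex gauge
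transformation~\cite{McBryan}, in a form that gives decay relative to the local
coherence.

\begin{lemma}\label{l7}
In cases (a) and (b) with $r\le r_0$, let $I,I'$ be intervals separated by a
$\zeta$-distance at least $l>0$. In both models,
$\av{b_I^\dagger b_{I'}}\le Ce^{-cl}(G_I+G_{I'}+|I|+|I'|)$.
\end{lemma}

{\it Proof.} Let $\theta_x$ be monotone, equal to $0$ on $I$ and $1$ on $I'$,
with slope at most $1/l$ as a function of $\zeta$. Put $X=\sum_x\theta_xn_x$ and
$\mathcal QZ=[X,Z]$. Left multiplication by $O=b_I^\dagger b_{I'}$ lowers the
eigenvalue of $\mathcal Q$ by one. Of two eigenvalues that differ by one, at
least one has modulus $\ge1/2$. Let $\Psi_>$ be the part of $\Psi$ with
$|\mathcal Q|\ge1/2$. Expanding in eigenspaces of $\mathcal Q$ gives
\begin{equation}
|\av{O}|\le\|\Psi_>\|\,(\|O\Psi\|+\|O^\dagger\Psi\|).\label{shift}
\end{equation}
Put $\alpha=\lambda l$ with $0<\lambda\le1$. The Hermitian part $H'$ of
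$e^{\pm\alpha X}He^{\mp\alpha X}$ is the Hamiltonian with hoppings
$J_{xy}=\cosh\alpha(\theta_x-\theta_y)\le1+T$. In each particle-number sector use
$\Tr e^{Z^\dagger}e^Z\le\Tr e^{Z+Z^\dagger}$~\cite{Bernstein}. Together with
convexity of the free energy this gives
\[
\ln\|e^{\pm\alpha\mathcal Q}\Psi\|^2\le\ln\frac{\Tr e^{-\beta H'}}{\Tr e^{-\beta H}}
\le\beta\sum_{\av{xy}}(J_{xy}-1)\av{k_{xy}}' ,
\]
where the prime refers to the Gibbs state of $H'$.

We claim that $\av{k_{xy}}'\le Cw_x$. If $w_x\ge1$ this follows from
Lemma~\ref{l1}. Otherwise we are in case (a), and $v_x,v_y$ have the same sign,
say negative. Lemma~\ref{l2} applies to $H'$ with $\eta\le2T$. By (\ref{qp}) and
Lemma~\ref{l6},
\[
\|c_x^\dagger\Psi'\|\le\|A|x\rangle\|+\|\tilde d(B|x\rangle)\Psi'\|
\le C\big(\sqrt{w_x}+\ve+T\sqrt{\beta/w_x}\big)\le C\sqrt{w_x},
\]
and the same holds at $y$. Lemma~\ref{l1} gives
$\av{k_{xy}}'\le2|\av{c_x^\dagger c_y}'|+C\ve$, and the claim follows. For
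positive $v$, use $\|c_x\Psi'\|$ instead.

Now $J_{xy}-1\le C(\lambda/\xi_x)\,\alpha|\theta_x-\theta_y|$, and the
increments of $\theta$ sum to one. Hence
$\ln\|e^{\pm\alpha\mathcal Q}\Psi\|^2\le C\lambda\alpha$ and
$\|\Psi_>\|^2\le2e^{-\alpha+C\lambda\alpha}$. Fix $\lambda$ small, and insert
this and (\ref{mom}) in (\ref{shift}). The hard-core case follows as
$U\to\infty$. $\square$

{\it Proof of Theorem 1.} Fix an interval $W$ and put
$\Sigma=G_W+G_W^\infty+|W|$. In cases (a) and (b), let
$I_\tau=\{x\in W:\tau\le\zeta(x)<\tau+l\}$ and
\[
F_l(p)=\int d\tau\,\av{b_{I_\tau}(p)^\dagger b_{I_\tau}(p)}
=\sum_{x,y\in W}\big(l-|\zeta(x)-\zeta(y)|\big)_+e^{ip(x-y)}\av{b_x^\dagger b_y}.
\]
Correlations are nonnegative, so
$\int d\tau\,(G_{I_\tau}+G^\infty_{I_\tau}+|I_\tau|)\le l\Sigma$. For $l\le4m$,
Eqs.~(\ref{bures}), (\ref{mom}) and (\ref{local}) give
\[
|F_l(p)-F_l^\infty(p)|\le Cl\,(r\sqrt m+e^{-cm})\,\Sigma .
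\]
The combination $(F_{4m}-F_{2m})/2m$ gives each pair of sites a weight in
$[0,1]$, and the weight is one at $\zeta$-distance at most $2m$. To bound the
other pairs, cut $W$ into consecutive blocks $I_j$ by dividing the $\zeta$ axis
into intervals of length $m$. These pairs lie in blocks with $|j-k|\ge2$, which
are at distance at least $(|j-k|-1)m$. By Lemma~\ref{l7} and
$\sum_jG_{I_j}\le G_W$, they contribute at most $Ce^{-cm}\Sigma$ in either
model. Choosing $m=C\ln(1/r)$, we obtain
\begin{equation}
|W|\,|n(p;W)-n^\infty(p;W)|\le Cr\sqrt{\ln(1/r)}\;\Sigma .\label{final}
\end{equation}
In case (c), take $I=W$ and let $I^+$ be the whole chain in Lemma~\ref{l3}.
Lemma~\ref{l2} and Minkowski's inequality give
\[
d_B(\rho_W,\rho_W^\infty)\le C\ve\sqrt L+C\ve\int_0^\infty(\Tr e^{-2s|h|})^{1/2}ds\le Cr,
\]
because $\Tr e^{-2s|h|}\le(e^{2s\omega}-1)^{-1}$. Then (\ref{bures}) and
(\ref{mom}) again give (\ref{final}), here without the logarithm.

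Finally, for small $r_0$, Eq.~(\ref{final}) at $p=0$ implies
$\Sigma\le C(G_W^\infty+|W|)=C|W|[1+n^\infty(0;W)]$. $\square$

{\it Proof of Theorem 2.} Constants may now depend on $\delta_0$. We use the
notation of Lemma~\ref{l5}, with $t=1/\delta$. If $\nu\ge-2\ve$, choose a point
where $-V=2-2\ve$, at the Mott edge. Otherwise choose a point where
$-V=-2+2\ve$, at the vacuum edge. In both cases the hard-core gas has $a=-2$
there and the soft-core gas has $a\ge0$. The same is true of the homogeneous
chain in the theorem. Around this point take a segment made of
$\lceil\ve^{-2}\rceil$ windows, each of $R=\lceil\kappa/\sqrt\ve\rceil$ sites,
where $\kappa>0$ is fixed below. Let $\ell$ be its length. As $L\to\infty$ the
potential on the segment becomes constant.

By Lemma~\ref{l1} and convexity, cutting the two bonds at the ends of the
segment changes the total free energy by $O(1)$. This remains true when $a$ is
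varied by a bounded amount on the segment. Convexity of the total free energy
in $a$ therefore bounds the carrier number of the segment by finite differences
of $\Xi$. For the soft-core gas, using also convexity of $\Xi$,
\[
\ve\av{M}/\ell\le\Xi(a-1)-\Xi(a)+C/\ell\le\Xi(-1)-\Xi(0)+C/\ell .
\]
Put $\varrho_t=-\Phi_t'$. Apply Lemma~\ref{l5}, and argue in the same way for
the hard-core gas with a step from $-2$ to $-3/2$ and a step from $-2$ to $-3$.
This gives
\begin{equation}
\av{M}/\ell\le\sqrt\ve\,[\varrho_t(-1)+o(1)],\qquad
\sqrt\ve\,[\varrho_t(-3/2)-o(1)]\le\av{M}^\infty/\ell\le C\sqrt\ve .\label{carr}
\end{equation}
Comparing in the same way with the free fermion system in which $\mathcal T$ is
halved on the segment gives $\av{\mathcal T}^\infty/\ell\le C\ve^{3/2}$.

Let $n_0=1$ at the Mott edge and $n_0=0$ at the vacuum edge. Let $M_W$ and
$\mathcal T_W$ be the restrictions of $M$ and $\mathcal T$ to a window $W$.
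Lemma~\ref{l1} gives $\|(b_x-\sigma_x)\Psi\|\le C\ve$. For $x\ne y$ the
Cauchy-Schwarz inequality then gives
$\av{b_x^\dagger b_y}\le\frac12\av{a_x^\dagger a_x+a_y^\dagger a_y}+C\ve$. Hence
\[
n(0;W)\le n_0+\av{M_W}+CR\ve ,
\]
and this upper bound also holds for hard-core bosons. For the latter we also
use the identity
\[
\frac1R\Big\|\sum_{x\in W}a_x\Psi\Big\|^2=\sum_{x\in W}\|a_x\Psi\|^2
-\frac1{2R}\sum_{x,y\in W}\|(a_x-a_y)\Psi\|^2 ,
\]
which gives
\[
n^\infty(0;W)\ge n_0+(1-2/R)\av{M_W}^\infty-R^2\av{\mathcal T_W}^\infty .
\]
Average over the windows and use (\ref{carr}). The mean of $n^\infty(0;W)$ is at
most $1+C\kappa+o(1)$, while the mean of $n^\infty(0;W)-n(0;W)$ is at least
\[
\kappa\,[\varrho_t(-3/2)-\varrho_t(-1)]-C\kappa^3-o(1).
\]
The bracket is continuous and positive for $0\le t\le1/\delta_0$, where
$\varrho_0(a)=\sqrt{-a}/\pi$. Choosing $\kappa$ small and then $\ve$ small gives
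$\Delta\ge c_0$ for large $L$, uniformly in $\nu$. $\square$

At the temperature $T=J$ used in Ref.~\cite{Pollet}, Theorem 1(b) gives
$\Delta\le C(J/U)\sqrt{\ln(U/J)}$ for every atom number and every trap obeying
(\ref{ass}). Up to the logarithm, this is the order of the leading correction
that perturbation theory predicts inside a Mott plateau~\cite{Freericks}. On
cooling a large cloud with a Mott core, the repulsion needed grows as $J^2/T$.
In a finite trap, Theorem 1(c) shows that this growth stops: its bound holds
down to $T\to0$, with the level spacing in place of the temperature.

The results have three limits. The constants are not optimized, so they give no
numerical error bar at a particular lattice depth. For rough potentials the
sufficient condition in Theorem 1(b) is stronger than the necessary one by a
factor $\sqrt{J/T}$. Finally, Theorem 2 finds the deviation in a segment at one
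of the two band edges. It does not exclude faster convergence of the profile
summed over the whole trap, or of a cloud without a Mott core.

In conclusion, we have bounded the error of the hard-core approximation to the
Bose-Hubbard chain uniformly in the size of the cloud, and found the exact
condition under which it vanishes in a large trap with a Mott core. Every
segment of such a cloud reaches the Tonks-Girardeau momentum distribution
precisely when $UT/J^2\to\infty$. The simulations showed that a Mott core does
not speed up the convergence. The theorems show that its edge realizes the
worst case.

\end{document}
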